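\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}
\def\P{\mathbb{P}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}

\title{Fano zoo}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that in every dimension the weights of quasismooth well-formed Fano hypersurfaces, taken for all indices at once, lie in finitely many linear families. Above an explicit degree, we determine the hypersurfaces whose $\alpha$-invariant exceeds $2/3$, and show that it then equals~$1$. In dimension at least three we also give a formula for the $\alpha$-invariant whenever it exceeds~$1/2$.
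\end{abstract}

\maketitle

We work over the field of complex numbers.

\section{Introduction}

Fix $n\ge 3$ and positive integers $a_0\le\ldots\le a_n$. Give the variable $x_i$ weight $a_i$, and take a quasihomogeneous polynomial $\phi(x_0,\ldots,x_n)$ of degree $d$. Its zeros form a hypersurface $X\subset\P(a_0,\ldots,a_n)$ and a cone $V\subset\C^{n+1}$ with vertex~$O$.

\begin{definition}
One calls $X$ quasismooth if $\phi$ has no critical points on $V\setminus O$, and non-degenerate if $d\ne a_i$ for all $i$. One calls $X$ well-formed if any $n$ of the weights have greatest common divisor $1$, and the greatest common divisor of any $n-1$ of them divides~$d$.
\end{definition}

From now on $X$ has these three properties, and its index
$$
I=a_0+\ldots+a_n-d
$$
is positive. Thus $X$ is a Fano variety of dimension $n-1$ with $-K_X\sim\mathcal{O}_X(I)$.

\begin{definition}
The global log canonical threshold $\lct(X)$, or the $\alpha$-invariant of $X$, is the infimum of the log canonical thresholds $\lct(X,D)$ of effective $\Q$-divisors $D\equiv-K_X$.
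\end{definition}

By \cite{Ti87,DK01}, the inequality $\lct(X)>(n-1)/n$ yields an orbifold K\"ahler--Einstein metric on $X$. In the other direction, the divisor $x_0=0$ gives
\begin{equation}\label{eq:trivial}
\lct(X)\le a_0/I.
\end{equation}

Following \cite{JK01a,BGN03}, and using the list of threefold singularities in \cite{YY03}, Cheltsov and Shramov described the surfaces of all indices.

\begin{theorem}[\cite{CS13}]\label{theorem:CS}
If $n=3$, then one of the following holds:
\begin{itemize}
\item $d=a_i+a_j$ or $I=a_i+a_j/2$ for some $i\ne j$;
\item $(a_0,a_1,a_2,a_3,d)=(I-k,I+k,a,a+k,2a+k+I)$ for some $a$ and $k$;
\item the quintuple occurs in an explicit finite list of one-parameter series and sporadic cases.
\end{itemize}
\end{theorem}

They deduced that the surfaces with $\lct(X)>2/3$ have bounded index, and fall into finitely many one-parameter series and sporadic cases. The thresholds of these surfaces are studied in \cite{CPS10}. Theorem~\ref{theorem:CS} was refined by Paemurru \cite{Pa18} and by Jeong, Kim and Won \cite{JKW26}, who also decided K-stability of all the surfaces. In higher dimensions there are computer classifications for $I=1$, due to Johnson and Koll\'ar \cite{JK01b} for $n=4$ and to Brown and Kasprzyk \cite{BK16} for $n=5$.

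The purpose of this paper is to extend the results of \cite{CS13} to all dimensions, with no restriction on the index. Put
$$
N=2^{2^{n+2}}.
$$
Our technical result, Theorem~\ref{theorem:technical}, generalizes Theorem~\ref{theorem:CS}. It says that, unless $d$ is a sum of two weights, the weights of $X$ are obtained by explicit linear formulas from those of a Calabi--Yau or Fano orbifold hypersurface of degree at most $N$. Its proof uses neither a list of singularities nor a computer. Its first application determines the hypersurfaces of large degree with $\lct(X)>2/3$.

\begin{theorem}\label{theorem:gap}
Suppose that $d>N^5$.
\begin{itemize}
\item If $I\ge a_0$, then $\lct(X)\le 2/3$.
\item If $I<a_0$, then $\lct(X)=1$.
\end{itemize}
In the second case $a_0\le N$, and there is a quasismooth hypersurface
$$
x_1^{m_1}+x_1x_2^{m_2}+\ldots+x_{k-1}x_k^{m_k}+g(x_{k+1},\ldots,x_n)=0
$$
in $\P(b_1,\ldots,b_n)$ of degree $e=b_1+\ldots+b_n\le N$, where $1\le k\le n$, such that after renumbering $a_1,\ldots,a_n$ one has
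$$
a_{i-1}+m_ia_i=d\quad\text{for }1\le i\le k,\qquad a_i=b_id/e\quad\text{for }i>k.
$$
\end{theorem}

For instance, the cubic $x_1^3+x_1x_2^2+x_2x_3^2=0$ and the weight $a_0=8$ give the series $(8,4m+5,4m+7,4m+9,12m+23)$ of \cite{BGN03,CS13}. Theorem~\ref{theorem:gap} also shows that $d\le N^5$ if $\lct(X)>1$; for related non-effective finiteness results see \cite{IP01,Bi19}.

In dimension at least three we can go down from $2/3$ to $1/2$. By \eqref{eq:trivial}, the next result covers all hypersurfaces of large degree with $\lct(X)>1/2$.

\begin{theorem}\label{theorem:exact}
Suppose that $n\ge 4$, $d>N^{15}$ and $I<2a_0$. Then
$$
\lct(X)=\min\Big\{\frac{a_s}{I}\lct(X,H)\ \Big|\ s\in\{0,1\},\ H\in|\mathcal{O}_X(a_s)|\Big\}.
$$
\end{theorem}

The bound on the index survives as well, in every dimension and degree.

\begin{theorem}\label{theorem:half}
One has $\lct(X)\le\frac12+N^3/I$.
\end{theorem}

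\begin{corollary}\label{corollary:series}
Fix $n$ and $c>1/2$. Then the hypersurfaces with $\lct(X)\ge c$ have bounded index, and their tuples $(a_0,\ldots,a_n,d)$ lie in finitely many linear one-parameter series and a finite set.
\end{corollary}

Both constants are optimal for every $n\ge 4$. In Section~\ref{section:examples} we construct hypersurfaces of arbitrarily large degree with $\lct(X)=2/3$, and hypersurfaces of arbitrarily large index with $\lct(X)=\frac12+\frac1I$. We also show that the bound in Theorem~\ref{theorem:technical} must be doubly exponential. Note that we bound the sporadic cases but do not list them, so for $n=3$ our results do not replace the tables of~\cite{CS13}.

Two ideas in Section~\ref{section:technical} come from earlier finiteness proofs. Kreuzer and Skarke \cite{KS92} pass to limit weight systems in which some weights vanish, and count partial derivatives on coordinate subspaces. Johnson and Koll\'ar \cite{JK01b} compare the relative deviations of the weights from their limits in the Calabi--Yau case.

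\section{Technical result}\label{section:technical}

In this section we prove the following.

\begin{theorem}\label{theorem:technical}
Suppose that $d\ne a_i+a_j$ for all $i\ne j$. Then there exist
\begin{itemize}
\item an integer $0\le r\le n-1$,
\item a quasismooth, possibly not well-formed, hypersurface in $\P(b_r,\ldots,b_n)$ of degree $e\le N$, where $2b_i\le e\le b_r+\ldots+b_n$ for all $i$,
\item an injective map $\pi\colon\{r,\ldots,n\}\to\{0,\ldots,n\}$ whose only cycles are fixed points,
\end{itemize}
such that, with $b_0=\ldots=b_{r-1}=0$, one has
\begin{equation}\label{eq:series}
\frac{a_i}{b_i}=\frac{d-a_{\pi(i)}}{e-b_{\pi(i)}}\qquad\text{for }r\le i\le n.
\end{equation}
Moreover, $a_0+\ldots+a_{r-1}\le 2I$. If $r=0$, then $d=e$. If $r=1$, then $a_0\le N$.
\end{theorem}

If $\pi(i)=i$, then \eqref{eq:series} means that $a_i=b_id/e$. Hence \eqref{eq:series} expresses all weights linearly in $a_0,\ldots,a_{r-1}$ and $d$, and for given $n$ there are finitely many such families.

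\begin{remark}
Let $n=3$. Then $r=0$ gives sporadic cases, and $r=1$ gives one-parameter series. If $r=2$, then $b_2=b_3=e/2$, and the pair $\{2a_2,2a_3\}$ is either $\{d-a_s,d\}$ with $s\in\{0,1\}$, or $\{d-a_1,d-a_0\}$. These are the remaining two families of Theorem~\ref{theorem:CS}.
\end{remark}

Let us start the proof. Put $q_i=a_i/d$ and $q=(q_0,\ldots,q_n)$. We regard a vector $w\in\Q^{n+1}$ as a system of weights, so that the monomial $x^M$ has $w$-weight $w\cdot M$.

By Euler's formula, $O$ is the only critical point of $\phi$. Looking at the coordinate axes, we can choose for every $i$ a monomial of $\phi$ of the form
$$
\mu_i=x_i^{m_i}\qquad\text{or}\qquad\mu_i=x_i^{m_i}x_{j(i)},\quad j(i)\ne i.
$$
Our assumptions on $d$ give $m_i\ge 2$. In the first case we put $j(i)=\infty$, and we agree that $w_\infty=0$ for every vector $w$.

The matrix of exponents of $x_k,\ldots,x_n$ in $\mu_k,\ldots,\mu_n$ is strictly diagonally dominant, hence invertible. Let $\Delta_k$ be the absolute value of its determinant, and put $\Pi_k=q_k\cdots q_n$. If we multiply its columns by $q_k,\ldots,q_n$, we get a non-negative matrix with row sums at most $1$. Thus $\Delta_k\le 1/\Pi_k$. Since $\Delta_0q$ is integral and the weights have no common divisor, we obtain
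\begin{equation}\label{eq:degree}
d\le 1/\Pi_0.
\end{equation}

Let $r$ be the largest integer in $\{0,\ldots,n\}$ such that
$$
2(q_0+\ldots+q_{r-1})<\Pi_r.
$$

\begin{lemma}\label{lemma:bound}
One has $1/\Pi_r\le N/4$.
\end{lemma}

\begin{proof}
Put $T_k=4/\Pi_k\ge 4$. The inequality $T_k\le 2^{2^{n+2-k}}$ holds for $k=n+1$. Suppose that it holds for some $k>r$. We have $q_0+\ldots+q_{k-1}\ge 2/T_k$, by the choice of $r$ if $k\le n$, and because $I>0$ if $k=n+1$. Hence $q_{k-l}\ge 2^{1-l}/T_k$ for some $1\le l\le k$. As the weights are ordered,
$$
T_{k-l}\le T_k\big(2^{l-1}T_k\big)^l\le T_k^{1+l+\binom l2}\le T_k^{2^l}.
$$
So the inequality holds for $k-l$. Repeating this, we reach some $k\le r$, and then $T_r\le T_k\le N$.
\end{proof}

If $r=0$, then $d\le N/4$, and the theorem holds with $X$ itself and $\pi=\mathrm{id}$. If $r=1$, then \eqref{eq:degree} gives $a_0\le N/4$. Suppose that $r\ge 1$. We call the indices $0,\ldots,r-1$ and the corresponding variables \emph{small}, and the others \emph{large}. Put $\eta=q_{r-1}$ and $\Delta=\Delta_r$.

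There is a unique vector $p$ with zero small entries such that $\mu_r,\ldots,\mu_n$ have $p$-weight $1$. For each small $s$, there is a unique vector $u^s$ with $u^s_s=1$ and other small entries zero such that $\mu_r,\ldots,\mu_n$ have $u^s$-weight $0$. These vectors lie in $\frac1\Delta\Z^{n+1}$, and
$$
q=p+\epsilon,\qquad\text{where}\quad\epsilon=\sum_{s<r}q_su^s.
$$
Let $e$ be the least common denominator of the $p_i$, and put $b_i=ep_i$. Then
\begin{equation}\label{eq:gap}
e\le\Delta\le N/4,\qquad 2e(q_0+\ldots+q_{r-1})<1.
\end{equation}

\begin{lemma}\label{lemma:p}
Let $i$ be large. Then $0<p_i\le 1/2$ and $|u_i^s|\le p_i$, and $u^s_i\ne 0$ for at most one $s$. Furthermore, $|\epsilon_i|\le\eta p_i$ and $\epsilon_i\le\eta/4$.
\end{lemma}

\begin{proof}
We have $p_i=(1-p_{j(i)})/m_i$. These formulas define a contraction of the cube $[0,1/2]^{n+1-r}$ with positive values, which gives the first assertion. Next, $u^s_i=-u^s_{j(i)}/m_i$. Thus $u_i^s=0$ unless $s$ is the first small index in the sequence $i,j(i),j(j(i)),\ldots$ In the latter case $|u^s_i|\le p_i$ follows by induction from
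$$
u^s_i/p_i=-u^s_{j(i)}/(1-p_{j(i)}).
$$
Hence $|\epsilon_i|\le\eta p_i\le\eta/2$. Finally, if $\epsilon_i=-\epsilon_{j(i)}/m_i$ is positive, then $j(i)$ is large, so that $\epsilon_i\le\eta/4$.
\end{proof}

We call a monomial of degree $d$ \emph{principal} if its $p$-weight is $1$. Put $\theta=2e\eta<1$.

\begin{lemma}\label{lemma:principal}
A non-principal monomial of degree $d$ has $p$-weight less than $1$, and its ordinary degree in the small variables is at least $1/\theta$. In particular, the latter degree is at least $2$.
\end{lemma}

\begin{proof}
Let $x^M$ be such a monomial, of ordinary degree $k$ in the small variables. Put $\gamma=1-p\cdot M=\epsilon\cdot M$. Then $|\gamma|\ge 1/e>2\eta$, and Lemma~\ref{lemma:p} gives
$$
-\eta(1-\gamma)\le\gamma\le k\eta+\eta(1-\gamma).
$$
The left inequality gives $\gamma\ge-2\eta$, so that $\gamma>0$. The right one now gives $k+1\ge 2/\theta>2$, whence $k\ge 1/\theta$.
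\end{proof}

\begin{lemma}\label{lemma:core}
A general hypersurface of degree $e$ in $\P(b_r,\ldots,b_n)$ is quasismooth.
\end{lemma}

\begin{proof}
By \cite[Theorem~8.1]{IF00}, a general non-degenerate hypersurface of a given degree is quasismooth if and only if the following holds for every non-empty set of indices $J$. Either there is a monomial $x_J^M$ of this degree in the variables indexed by $J$, or there are $|J|$ monomials $x_J^Mx_k$ of this degree with distinct $k\notin J$.

Apply this to $X$ and to a set $J$ of large indices. The monomials obtained are principal by Lemma~\ref{lemma:principal}. If one of them is $x_J^Mx_k$ with $k$ small, then $x_J^M$ has $b$-weight $e$. Otherwise they involve large variables only and have $b$-weight $e$. So the criterion holds in both cases.
\end{proof}

For large $i$ and arbitrary $j$, put
$$
\tau_i=\epsilon_i/p_i,\qquad\tau_j^*=-\epsilon_j/(1-p_j).
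$$
Then \eqref{eq:series} is the equality $\tau_i=\tau^*_{\pi(i)}$.

\begin{lemma}\label{lemma:pi}
There is an injective map $\pi$ satisfying \eqref{eq:series} such that $\pi(i)=i$ exactly when $\epsilon_i=0$.
\end{lemma}

\begin{proof}
Fix $\tau$, and let $L_\tau\subset\C^{n+1}$ be the subspace spanned by the axes of the large variables with $\tau_i=\tau$. Suppose that $\partial\phi/\partial x_j$ is not identically zero on $L_\tau$. Then $\phi$ contains a monomial $x_jx^M$, where $x^M$ involves only these variables. It is principal by Lemma~\ref{lemma:principal}. Therefore $p\cdot M=1-p_j$ and $\tau\,p\cdot M=\epsilon\cdot M=-\epsilon_j$, which gives $\tau_j^*=\tau$.

The only common zero of the partial derivatives on $L_\tau$ is $O$. So there are at least $\dim L_\tau$ indices $j$ with $\tau_j^*=\tau$, and we can define $\pi$ separately for each $\tau$. For $\tau=0$ both sets of indices are given by $\epsilon_i=0$, and we take the identity. For $\tau\ne 0$ they are disjoint, since $\tau_i$ and $\tau_i^*$ have opposite signs.
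\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:technical}]
If $\pi(i)\ne i$, then $\epsilon_i=-\rho_i\epsilon_{\pi(i)}\ne 0$, where $\rho_i=p_i/(1-p_{\pi(i)})\le 1$. In fact $\rho_i<1$, since otherwise \eqref{eq:series} reads $a_i+a_{\pi(i)}=d$. So $|\epsilon_i|<|\epsilon_{\pi(i)}|$, and the only cycles of $\pi$ are fixed points.

Thus the large indices with $\epsilon_i\ne 0$ split into disjoint \emph{chains}, one for each small $s$. The chain of $s$ is the maximal, possibly empty, sequence $i_1,\ldots,i_k$ with $\pi(i_1)=s$, $\pi(i_2)=i_1$, and so on. We call $i_1$ its \emph{head}. Summing the entries of $q=p+\epsilon$, we get
\begin{equation}\label{eq:index}
I=\Big(\sum p_i-1\Big)d+\sum_{s<r}C_sa_s,\qquad C_s=1-\rho_{i_1}+\rho_{i_1}\rho_{i_2}-\ldots
\end{equation}
Here $C_s=1$ if the chain is empty, and $1/2\le 1-p_{i_1}\le C_s<1$ otherwise. The first summand of $I$ is an integer multiple of $d/e$, and the second is less than $d/e$ by \eqref{eq:gap}. Since $I>0$, we obtain $\sum p_i\ge 1$. This gives $\sum b_i\ge e$, $r\le n-1$ and $a_0+\ldots+a_{r-1}\le 2I$.
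\end{proof}

We keep this notation in the rest of the paper.

\begin{lemma}\label{lemma:cases}
Suppose that $I<2a_0$ and $d>N$. Then Theorem~\ref{theorem:technical} applies, one has $\sum p_i=1$, and
\begin{itemize}
\item either $r=1$, $I<a_0\le N/4$, and the weights have the form described in Theorem~\ref{theorem:gap},
\item or $r=2$, $I\ge a_0$, $a_1<3a_0$ and $\eta^2d<N$.
\end{itemize}
\end{lemma}

\begin{proof}
If $d=a_i+a_j$ with $i\ne j$, then $I\ge(n-1)a_0\ge 2a_0$. So the theorem applies, and $r\ge 1$. If $\sum p_i>1$, then $I\ge d/e>2a_0$ by \eqref{eq:gap}. Thus $\sum p_i=1$. As the heads are distinct, \eqref{eq:index} gives $I\ge(r-1)a_0$, so that $r\le 2$. If $r=2$, then $a_0+a_1\le 2I<4a_0$, and \eqref{eq:degree} gives $\eta^2d\le 3/\Pi_2<N$.

Let $r=1$. If the chain is empty, then $b_i=a_ie/d$ for all $i\ge 1$. Since $\gcd(a_1,\ldots,a_n)=1$, this gives $e\ge d$, contrary to \eqref{eq:gap}. So the chain is not empty, and $I=C_0a_0<a_0$. Renumber the large indices so that the chain is $1,\ldots,k$. Then
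$$
\tau_i^*=-\frac{p_i}{1-p_i}\,\tau^*_{i-1}\quad\text{for }1\le i\le k,\qquad\tau_i^*=0\quad\text{for }i>k.
$$
Two consecutive numbers among $p_1,\ldots,p_k$ cannot both be $1/2$, because $\rho_i<1$. Hence $\tau_0^*,\ldots,\tau_k^*$ are distinct and non-zero. For $1\le i\le k$, the monomial $\mu_i$ is not a pure power since $\epsilon_i\ne 0$, and $\tau^*_{j(i)}=\tau_i=\tau^*_{i-1}$. Thus $\mu_i=x_{i-1}x_i^{m_i}$. Finally, put $g=\phi|_{L_0}$. The derivatives of $\phi$ with respect to $x_0,\ldots,x_k$ vanish on $L_0$ by the proof of Lemma~\ref{lemma:pi}, so $g$ has no critical point other than the origin.
\end{proof}

\section{Upper bounds}\label{section:upper}

In this section we prove Theorem~\ref{theorem:half} and the first part of Theorem~\ref{theorem:gap}. For a non-zero element $F\in\C[V]$ of degree $k>0$, put
$$
D_F=\frac Ik\,\mathrm{div}(F)\sim_{\Q}-K_X.
$$
Every effective $\Q$-divisor $D\equiv-K_X$ has this form. Since $X$ is well-formed, log canonical thresholds on $X$ can be computed on $V\setminus O$.

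We use the following facts about a function $f$ on a smooth germ (see \cite[\S\S7--8]{Ko97}). The threshold of $f$ is at least $1/\mult(f)$. It is at most $\sum w_i/w(f)$ for any non-negative weights $w_i$ of local coordinates, where $w(f)$ is the weighted order of $f$. For a smooth divisor $S$, the pair with boundary $S+c\,\mathrm{div}(f)$ is log canonical near $S$ if and only if $(S,c\,\mathrm{div}(f|_S))$ is log canonical (inversion of adjunction).

\begin{lemma}\label{lemma:weights}
Give non-negative weights $w_0,\ldots,w_n$ to local analytic coordinates centered at a point $Q\ne O$ of $\C^{n+1}$. If $w(\phi)\ge 1$ and $w(x_s)\ge 1$, then
$$
\lct(X,D_{x_s})\le\frac{a_s}{I}\Big(\sum w_i-1\Big).
$$
\end{lemma}

\begin{proof}
We have $Q\in V$. Put $c=\lct(X,D_{x_s})I/a_s$. By inversion of adjunction, the pair $(\C^{n+1},V+c\{x_s=0\})$ is log canonical at $Q$. Hence $\sum w_i\ge 1+c$.
\end{proof}

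In particular, the lemma applies to non-negative weights of $x_0,\ldots,x_n$ such that some $w_i$ is zero: take $Q$ on the axis of $x_i$.

Suppose that we are in the case $r=2$ of Lemma~\ref{lemma:cases}. By Lemma~\ref{lemma:principal}, non-principal monomials have weight at least $1$ whenever all weights are non-negative and those of $x_0$ and $x_1$ are at least $\theta$. So to verify $w(\phi)\ge 1$ below, we only have to check principal monomials. Put $c_s=\sum_iu^s_i$. By Lemma~\ref{lemma:p},
\begin{equation}\label{eq:c}
I=c_0a_0+c_1a_1,\qquad 0\le c_s\le 2,\qquad\Delta c_s\in\Z.
\end{equation}

\begin{lemma}\label{lemma:two-thirds}
If $d>N^5$, then $\lct(X,D_P)\le 2/3$ for some $P\in\C[x_0,x_1]$ of degree~$a_0$.
\end{lemma}

\begin{proof}
If $I\ge 3a_0/2$, take $P=x_0$. Suppose that $I<3a_0/2$. By \eqref{eq:index}, both chains are non-empty and $a_1<2a_0$. Let $i$ and $k$ be the heads of the chains of $0$ and $1$. Then $\tau_i=-q_0$ and $\tau_k=-q_1$. For any other large $l$ the index $\pi(l)$ is large, so Lemma~\ref{lemma:p} gives
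$$
\tau_l=\tau^*_{\pi(l)}\ge-q_1/2>-q_0.
$$
Put $w^s=p+\epsilon/q_s$ for $s=0,1$. Principal monomials have $w^s$-weight $1$. The entries of $w^s$ sum to $1+I/a_s$, and $w^s_l=p_l(1+\tau_l/q_s)$ for large $l$.

Suppose first that $a_0<a_1$. Then $w^1$ is non-negative, its only zero entry is $w^1_k$, and $w^1_1=1$. So a principal monomial divisible by $x_1$ must be $x_1x_k^{1/p_k}$. The only negative entry of $w^0$ is $w^0_k$, and $w^0_i=0$. Replace $w^0_1$ by $\theta$ and $w^0_k$ by $p_k$. The new weights satisfy the assumptions of Lemma~\ref{lemma:weights} for $x_0$, and their sum has changed by
$$
\theta-(1-p_k)\frac{a_1}{a_0}\le\theta-\frac{a_1}{2a_0}.
$$

Now suppose that $a_0=a_1$. Then $w^0$ is non-negative, $w^0_0=w^0_1=1$, and the zero entries are $w^0_i$ and $w^0_k$. So the principal terms of $\phi$ involving small variables sum to
$$
x_0g_0(x_i,x_k)+x_1g_1(x_i,x_k).
$$
The Jacobian determinant of $g_0,g_1$ is homogeneous of $p$-weight $2-p_i-p_k>0$, so it vanishes at some point $Q\ne O$ of the $(x_i,x_k)$-plane. After a linear change of $x_0,x_1$, we may assume that $dg_1$ vanishes at $Q$. Then $g_1$ and $dg_1$ vanish along the $\C^*$-orbit of $Q$. Take local coordinates $\xi,\zeta$ on the plane at $Q$ such that this orbit is $\xi=0$. Then $\xi^2$ divides $g_1$. Give $\xi,\zeta,x_1$ the weights $1/2,0,\theta$, and keep the other entries of $w^0$. Again Lemma~\ref{lemma:weights} applies, and the sum of the weights has changed by $\theta-1/2$.

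In both cases we obtain
$$
\lct(X,D_{x_0})\le 1-\frac{(1/2-\theta)a_1}{I}.
$$
By \eqref{eq:c} we have $c_0+c_1<3/2$, and hence $I\le\big(\frac32-\frac1{2\Delta}\big)a_1$. On the other hand, $\eta^2d<N$ gives $\eta<N^{-2}$, so that $\theta<1/(8\Delta)$ by \eqref{eq:gap}. Thus $(1/2-\theta)a_1\ge I/3$, as required.
\end{proof}

Together with \eqref{eq:trivial} and Lemma~\ref{lemma:cases}, this proves Theorem~\ref{theorem:gap} for $I\ge a_0$.

\begin{lemma}\label{lemma:generic}
If $a_0>N^3$, then every principal monomial has $u^0$-weight and $u^1$-weight zero.
\end{lemma}

\begin{proof}
Put $h=\gcd(a_0,a_1)$. For every $i$ we have $\Delta a_i\equiv\Delta p_id\pmod h$. Hence $\gcd(h,d)$ divides all $\Delta a_i$, so it divides $\Delta$. The monomial $\mu_0$ shows that $h$ divides $d-a_{j(0)}$, so it divides $\Delta(1-p_{j(0)})d$. Therefore $h\le\Delta^2$.

A principal monomial $x^M$ satisfies $a_0\,u^0\cdot M+a_1\,u^1\cdot M=0$. If the two summands are non-zero, then the integers $\Delta u^0\cdot M$ and $\Delta u^1\cdot M$ both have absolute value at least $a_0/h$. One of them is negative, while $u^s\cdot M\ge-p\cdot M=-1$ by Lemma~\ref{lemma:p}. This gives $a_0\le h\Delta\le\Delta^3$, a contradiction.
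\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:half}]
By \eqref{eq:trivial} we may assume that $I<2a_0$ and $a_0>N^3$. Then $r=2$ by Lemma~\ref{lemma:cases}. We claim that
$$
I\lct(X)\le(c_0+\theta c_1)a_0.
$$
If no large $i$ has $j(i)=0$, then $c_0=1$, and the claim follows from \eqref{eq:trivial}. If there is such an $i$, consider $w=p+u^0+\theta u^1$. It is non-negative by Lemma~\ref{lemma:p}, and $w_0=1$, $w_1=\theta$, $w_i=0$. Principal monomials have $w$-weight $1$ by Lemma~\ref{lemma:generic}. So the claim follows from Lemma~\ref{lemma:weights}.

In the same way $I\lct(X)\le(c_1+\theta c_0)a_1$. Adding these inequalities and using \eqref{eq:c}, we get
$$
2I\lct(X)\le I+4\theta a_1=I+8e\eta^2d\le I+2N^2.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:series}]
The index is bounded by Theorem~\ref{theorem:half}. As $I<2a_0$, Theorem~\ref{theorem:technical} applies. It leaves finitely many choices for $r$, $b_i$, $e$, $\pi$ and $a_0,\ldots,a_{r-1}$, after which all weights are linear functions of $d$.
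\end{proof}

\section{Lower bounds}\label{section:lower}

In this section we finish the proof of Theorem~\ref{theorem:gap} and prove Theorem~\ref{theorem:exact}. Suppose that the assumptions of Lemma~\ref{lemma:cases} hold, and that $n\ge 4$ if $r=2$. Then there are at least three large variables. We will pass to a birational model of $X$ on which most anticanonical $\Q$-divisors have very small multiplicities.

Write $t$ for the small variables and $y$ for the large ones. Add a variable $z$, and give $x_i$ the bidegree $(a_i,b_i)$ and $z$ the bidegree $(0,1)$. By Lemma~\ref{lemma:principal},
$$
\Phi=z^e\phi\big(t,z^{-b_r}x_r,\ldots,z^{-b_n}x_n\big)
$$
is a polynomial of bidegree $(d,e)$, and $\phi^\circ=\Phi|_{z=0}$ is the sum of the principal terms of $\phi$. Put
$$
W=\big\{\Phi=0,\ t\ne 0,\ (y,z)\ne 0\big\},\qquad W^\circ=W\cap\{z=0\}.
$$
By a \emph{fibre} of $W$ or $W^\circ$ we mean a fibre of the projection to $t\in\C^r\setminus 0$.

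\begin{lemma}\label{lemma:model}
Both $W$ and $W^\circ$ are smooth, and their fibres are reduced hypersurfaces. A bihomogeneous polynomial that vanishes on a fibre of $W$ is, modulo $\Phi$, zero if $r=1$, and divisible by a non-constant quasihomogeneous polynomial in $x_0,x_1$ if $r=2$. The same holds for $W^\circ$ and $\phi^\circ$.
\end{lemma}

\begin{proof}
First we show that
\begin{equation}\label{eq:critical}
\text{every critical point $(t,y)$ of $\phi^\circ$ has $y=0$.}
\end{equation}
Otherwise, let $\tau$ be the least $\tau_i$ among the non-zero coordinates of $y$. The one-parameter group with weights proportional to $\epsilon-\tau p$ preserves the critical locus, and in the limit takes $(t,y)$ to a point $(0,y')$ with $y'\ne 0$. By Lemma~\ref{lemma:principal} this is a critical point of $\phi$, which is absurd.

By \eqref{eq:critical}, both $W^\circ$ and $W$ are smooth along $z=0$. The rest of $W$ is an open subset of $\C^*\times(V\setminus O)$.

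Fix $t\ne 0$. At a critical point of $\phi^\circ(t,\cdot)$, Euler's formula for $\epsilon$ gives $\sum_{s<r}q_sx_s\,\partial\phi^\circ/\partial x_s=0$. So by \eqref{eq:critical}, some $r-1$ further equations cut the critical cone of $\phi^\circ(t,\cdot)$ down to the origin. This cone therefore has dimension at most $1$. Hence $\phi^\circ(t,\cdot)$ is non-zero and has no multiple factors, and the same follows for $\Phi(t,\cdot)$.

Finally, $\phi(0,y)=\phi^\circ(0,y)$ is not zero, since otherwise only $r\le 2$ partial derivatives of $\phi$ would be non-zero on the subspace $t=0$. Consider the part of $\Phi=0$, or of $\phi^\circ=0$, lying over the closure of a one-dimensional orbit in $\C^r$. It is a complete intersection with no component over $t=0$, and it is generically reduced. So it is reduced, which gives the remaining assertions.
\end{proof}

\begin{lemma}\label{lemma:mult}
Let $\Sigma$ be $W$ or $W^\circ$. Let $G$ be a polynomial of bidegree $(k,\delta)$ that does not vanish identically on any fibre of $\Sigma$. Then $G|_\Sigma$ has multiplicity at most $2e^3\delta$ at every point.
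\end{lemma}

\begin{proof}
Fix a fibre. If $r=2$, we replace $\Sigma$ by its section on which a non-zero small coordinate is constant. This section is transversal to the orbits, so it is smooth and multiplicities do not change. Now the fibre is given by $\sigma=0$ for one coordinate $\sigma$. Let $\Gamma$ be a component of the fibre. Write the equation of $\Sigma$ as $fg+\sigma h$, where $f$ and $g$ do not involve $\sigma$, and $f$ is the irreducible equation of $\Gamma$.

Suppose that $G|_\Gamma\ne 0$, and let $Q\in\Gamma$. Restrict $f$ and $G$ to a general plane through $Q$ in the affine space $\sigma=0$. Their local intersection number at $Q$ is at least $\mult_Q(G|_\Sigma)$, and their ordinary degrees are at most $e$ and $\delta$. B\'ezout's theorem gives
\begin{equation}\label{eq:Bezout}
\mult_Q(G|_\Sigma)\le e\delta.
\end{equation}

In general, let $m$ be the order of $G$ along $\Gamma$. There is a component of the fibre on which $G$ is not zero. It meets $\Gamma$ in $\Sigma$, because both are quasihomogeneous hypersurfaces in at least three variables. So $m\le e\delta$ by \eqref{eq:Bezout}. If $m>0$, write $G=fG_1+\sigma G_2$. Then $gG=\sigma(gG_2-hG_1)$ on $\Sigma$. Along $\Gamma$, the functions $g$ and $\sigma$ have orders $0$ and $1$. Repeating this $m$ times, we get $g^mG=\sigma^mG'$ on $\Sigma$, where $G'$ has $b$-degree at most $\delta+me$ and $G'|_\Gamma\ne 0$. The fibre has multiplicity at most $e$ at any $Q\in\Gamma$. Applying \eqref{eq:Bezout} to $G'$, we obtain
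$$
\mult_Q(G|_\Sigma)\le me+e(\delta+me)\le(e+e^2+e^3)\delta\le 2e^3\delta.\qedhere
$$
\end{proof}

The quotient $Y=W/(\C^*)^2$ is a hypersurface in a weighted projective bundle over $\P(a_0,\ldots,a_{r-1})$. We treat it as a projective orbifold, so that discrepancies and thresholds on $Y$ are computed in orbifold charts. The divisor $Z=\{z=0\}$ is smooth in these charts. Setting $z=1$ identifies $Y\setminus Z$ with the open subset $t\ne 0$ of $X$.

Let $F\in\C[V]$ be non-zero of degree $k$. Represent it by a quasihomogeneous polynomial whose $b$-degree $\delta$ is least possible, and homogenize with $z$ to get $\widetilde F$ of bidegree $(k,\delta)$. By minimality, $\phi^\circ$ does not divide $\widetilde F|_{z=0}$. Lemma~\ref{lemma:p} gives $e/(2d)\le b_i/a_i\le 2e/d$ for large $i$. Hence
\begin{equation}\label{eq:kappa}
\frac Ik\cdot 2e^3\delta\le\kappa,\qquad\text{where}\quad\kappa=\frac{4e^4I}{d}.
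\end{equation}

Let $E$ be a prime divisor over $X$, with log discrepancies $A_X(E)$ and $A_Y(E)$. Below, orders of bihomogeneous polynomials along $E$ are taken on $Y$, while $\ord_ED_F$ is taken on $X$. Put
$$
A(E)=A_Y(E)-\ord_Ez\ge 0,\qquad\nu(E)=\ord_ED_{x_0}-\frac I{a_0}\ord_Ex_0.
$$

\begin{lemma}\label{lemma:crepant}
One has
\begin{gather}
A_X(E)=A(E)+\nu(E),\label{eq:A}\\
\ord_ED_F=\nu(E)+\frac Ik\big(\ord_E\widetilde F-\delta\ord_Ez\big),\label{eq:F}\\
\frac{eI}{2d}\ord_Ez\le\nu(E)\le\frac{2eI}{d}\ord_Ez.\label{eq:nu}
\end{gather}
\end{lemma}

\begin{proof}
Contract the residue forms of $V\setminus O$ and $W$ with the Euler vector fields. This gives nowhere vanishing twisted canonical forms $\Omega_X$ and $\Omega_Y$, which agree up to sign for $z=1$. The first has degree $I$. The second has bidegree $(I,1)$, because $\sum b_i=e$. Thus
$$
\Omega_X^{a_0}/x_0^I=\pm\,\Omega_Y^{a_0}/(z^{a_0}x_0^I)
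$$
is a rational pluricanonical form. Computing its order along $E$ in two ways gives \eqref{eq:A}. The same computation for the rational function $F^{a_0}/x_0^k$ gives \eqref{eq:F}; it does not use the minimality of $\delta$.

If $\ord_Ez>0$, then $\ord_Ex_i=0$ for some large $i$, and \eqref{eq:F} for $F=x_i$ gives the left inequality in \eqref{eq:nu}. If $\ord_Ez=0$, we use instead a small variable of order zero. If $\nu(E)>0$, then by \eqref{eq:F} all small variables vanish at the center of $E$ on $X$. So $\ord_ED_{x_i}=0$ for some large $i$, and \eqref{eq:F} gives the right inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:gap}]
It remains to show that $\lct(X)=1$ if $d>N^5$ and $I<a_0$. By Lemma~\ref{lemma:cases} we have $r=1$ and $I<N/4$, so that $\kappa\le 1$. By Lemma~\ref{lemma:model}, we can apply Lemma~\ref{lemma:mult} to $\widetilde F$ both on $W$ and on $W^\circ$. Using \eqref{eq:kappa}, and inversion of adjunction along $Z$, we see that $(Y,Z+\frac Ik\mathrm{div}(\widetilde F))$ is log canonical. Therefore
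$$
\ord_ED_F\le\nu(E)+A(E)=A_X(E)
$$
for all $E$ and $F$. Equality holds if $F=x_0$ and $E$ is a component of $Z$.
\end{proof}

This also proves Theorem~\ref{theorem:exact} for $r=1$. Suppose now that $r=2$, $n\ge 4$ and $d>N^{15}$. Then $\eta<N^{-7}\le(4e)^{-7}$ and $I<2\eta d$, so that
\begin{equation}\label{eq:tiny}
25e^3\kappa\le 1.
\end{equation}
Let $\lambda$ be the infimum of $\lct(X,D_P)$ over the irreducible quasihomogeneous polynomials $P\in\C[x_0,x_1]$. By Lemma~\ref{lemma:two-thirds}, we have $0<\lambda\le 2/3$.

\begin{lemma}\label{lemma:along-Z}
If $\ord_Ez>0$, then $\lambda\ord_ED_F\le\frac23\nu(E)+(1+\kappa)A(E)$ for every $F$.
\end{lemma}

\begin{proof}
Let $P$ be as above, of degree $l$, and let $c$ be the threshold of $P|_Z$ on $Z$. Fibres have multiplicity at most $e$, so $1/e\le c\le 1$. Since $z$ is a local coordinate along $Z$, the ideal $(z,P)$ has threshold $1+c$ on $Y$. Let $E'$ be a divisor computing it, and put $m=\min(\ord_{E'}z,\ord_{E'}P)>0$. Then $A(E')\le cm$ and $\ord_{E'}z\le A_Y(E')\le 2m$. By \eqref{eq:nu},
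$$
\nu(E')\le 4eIm/d\le cm\kappa/4.
$$
Now \eqref{eq:A} and \eqref{eq:F} give
$$
\lambda Im/l\le\lambda\ord_{E'}D_P\le A_X(E')\le cm(1+\kappa/4).
$$
Thus $1/c\le(1+\kappa/4)\,l/(\lambda I)$.

By Lemma~\ref{lemma:model}, on $W^\circ$ we can write $\widetilde F=P_1\cdots P_jG$, where the $P_i$ are polynomials as above with $\sum\deg P_i\le k$, and $G$ does not vanish identically on any fibre. The reciprocal of the threshold is subadditive. So by Lemma~\ref{lemma:mult} and \eqref{eq:kappa}, the reciprocal of the threshold of $\widetilde F|_Z$ is at most
$$
\frac{k}{\lambda I}\Big(1+\frac\kappa4\Big)+\frac kI\,\kappa\le\frac k{\lambda I}(1+\kappa).
$$
Inversion of adjunction gives $\lambda\frac Ik\ord_E\widetilde F\le(1+\kappa)A(E)$. It remains to apply \eqref{eq:F}.
\end{proof}

\begin{lemma}\label{lemma:lambda}
One has $\lct(X)=\lambda$.
\end{lemma}

\begin{proof}
We must show that $\lambda\ord_ED_F\le A(E)+\nu(E)$ for all $E$ and $F$. The divisor $D_{FF'}$ is a convex combination of $D_F$ and $D_{F'}$. So we may assume that $F$ has no non-constant quasihomogeneous factor from $\C[x_0,x_1]$.

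If $\nu(E)>3\kappa A(E)$, then $\ord_Ez>0$ by \eqref{eq:nu}, and Lemma~\ref{lemma:along-Z} gives the required inequality. Suppose that $\nu(E)\le 3\kappa A(E)$. By Lemma~\ref{lemma:model}, we can apply Lemma~\ref{lemma:mult} to $\widetilde F$ on $W$. With \eqref{eq:kappa} and \eqref{eq:nu}, this gives
$$
\frac Ik\ord_E\widetilde F\le\kappa\big(A(E)+\ord_Ez\big)\le\kappa A(E)+8e^3\nu(E).
$$
Hence $\ord_ED_F\le(24e^3+4)\kappa A(E)\le A(E)$ by \eqref{eq:F} and \eqref{eq:tiny}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:exact}]
The threshold takes finitely many values on a linear system, and $\lct(X,D_{x_0})\le a_0/I$. By Lemma~\ref{lemma:lambda}, it is therefore enough to show that $\lct(X,D_P)\ge a_0/I$ for every irreducible quasihomogeneous $P\in\C[x_0,x_1]$ of degree $l\notin\{a_0,a_1\}$. Such a $P$ is a binomial of degree $\mathrm{lcm}(a_0,a_1)$. Hence $a_0$ does not divide $a_1$, and $l\ge 3a_0$. Let $t\in(\C^*)^2$ be a zero of $P$.

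The vector $w=p+\epsilon/q_1$ is non-negative by Lemma~\ref{lemma:p}. We have $w_1=1$ and $w_0=a_0/a_1>1/3$, and $\phi^\circ$ has $w$-weight $1$. So
$$
\phi^\circ=h_0(y)+x_0h_1(y)+x_0^2h_2(y)+x_1h_3(y),
$$
where the $h_i$ are homogeneous of the distinct $w$-weights $1$, $1-w_0$, $1-2w_0$ and $0$. Suppose that $\phi^\circ(t,\cdot)$ has multiplicity at least $4$ at a point $y$. Applying the Euler field of $w$ in the large variables up to three times, we see that all $h_i$ vanish at $y$. Then $(t,y)$ is a critical point of $\phi^\circ$, so that $y=0$ by \eqref{eq:critical}.

Thus $P|_Z$ has multiplicity at most $3$, and $(Y,Z+\frac13\mathrm{div}(P))$ is log canonical near $Z$. Let us check that it is log canonical elsewhere. The pair $(\C^{n-1},\frac13\{\phi^\circ(t,\cdot)=0\})$ is log canonical away from the origin. It is a cone, and the blow up of its vertex with weights $b_i$ has log discrepancy $e-e/3>0$, so it is log canonical at the origin too. By inversion of adjunction, $(\C^n,\frac13\{\Phi(t,\cdot)=0\})$ is log canonical at the origin, and hence everywhere by homogeneity. The threshold of a hypersurface in a smooth variety depends only on the hypersurface, so $P$ has threshold at least $1/3$ on $W$.

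We conclude that $\ord_EP\le 3A(E)$ for every $E$. Since $l\ge 3a_0$ and $I\ge a_0$,
$$
\ord_ED_P\le\nu(E)+\frac{3I}{l}A(E)\le\frac I{a_0}A_X(E).\qedhere
$$
\end{proof}

\section{Examples}\label{section:examples}

Let $n\ge 4$, and put $l=n-3$. In the first two examples the weights $a_2,\ldots,a_n$ are not ordered. We use two more facts from \cite[\S8]{Ko97}. The threshold of a sum of functions in disjoint sets of variables is the minimum of $1$ and the sum of their thresholds. The threshold of an isolated quasihomogeneous singularity of degree $1$ is the minimum of $1$ and the sum of the weights.

\begin{example}
Let $X\subset\P(4,4,2lk-1,2lk-1,4k,\ldots,4k)$ be the hypersurface of degree $8lk$ given by
$$
x_0g_0(x_2,x_3)+x_1g_1(x_2,x_3)+h(x_0,x_1)+x_4^{2l}+\ldots+x_n^{2l}=0,
$$
where $g_0,g_1,h$ are general binary forms of degrees $4,4,2lk$. It is well-formed, and $I=6$. It is quasismooth by Bertini's theorem and because $g_0$ and $g_1$ are coprime.

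Let $k\gg 0$ and $H\in|\mathcal{O}_X(4)|$. After a linear change of $x_0,x_1$, the divisor $H$ is given by
$$
x_0=x_1\big(g+cx_1^{2lk-1}\big)+x_4^{2l}+\ldots+x_n^{2l}=0,
$$
where $c\in\C$ and $g$ lies in the pencil spanned by $g_0,g_1$. No member of a general pencil of binary quartics has a triple root, so $g$ has threshold $1/2$ on $\C^2$. By inversion of adjunction along $x_1=0$, the function $x_1(g+cx_1^{2lk-1})$ has threshold at least $1/2$. The sum of the remaining terms has threshold $1/2$. Hence $\lct(X,H)=1$, and Theorem~\ref{theorem:exact} gives
$$
\lct(X)=2/3.
$$
So the constant $2/3$ in Theorem~\ref{theorem:gap} cannot be lowered.
\end{example}

\begin{example}
Put $m=lk$, where $k\gg 0$ and $3$ does not divide $k(m+1)$. There are infinitely many such $k$. Let
$$
X\subset\P\big(3m,3m+3,m^2,m^2-1,k(m+1),\ldots,k(m+1)\big)
$$
be the hypersurface of degree $3m(m+1)$ given by
$$
x_0x_2^3+x_0^{m+1}+x_1x_3^3+x_1^m+x_4^{3l}+\ldots+x_n^{3l}=0.
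$$
It is quasismooth and well-formed, and $I=4m+2<2a_0$. The divisor $x_0=0$ on $V$ is singular only along the axis of $x_2$, where its threshold is
$$
\frac1m+\frac{m-1}{3m}+\frac13=\frac{2m+2}{3m}.
$$
Similarly, the threshold of $x_1=0$ is $(2m+4)/(3m+3)$. Theorem~\ref{theorem:exact} gives
$$
\lct(X)=\frac{2m+2}{4m+2}=\frac12+\frac1I.
$$
So Theorem~\ref{theorem:half} is sharp up to the factor $N^3$, and the condition $\lct(X)>1/2$ does not bound the index.
\end{example}

\begin{example}
Let $s_0=2$ and $s_{i+1}=s_0\cdots s_i+1$ be Sylvester's sequence, and put $d=s_0\cdots s_{n-2}\ge 2^{2^{n-2}}$. The Fermat hypersurface of degree $d$ in $\P(1,1,d/s_{n-2},\ldots,d/s_0)$ has $I=1$. Suppose that it satisfies the conclusion of Theorem~\ref{theorem:technical} with $e<d$. Formula \eqref{eq:index}, which is a consequence of \eqref{eq:series}, then gives $\sum b_i=e$ and $\sum C_sa_s=1$. If $r=1$, the chain is empty, so that $1=a_1=b_1d/e>1$. Otherwise $r=2$ and two of the $b_i$ equal $e/2$, which forces $n=3$. Both cases are impossible. So $N$ cannot be replaced in Theorem~\ref{theorem:technical} by a number less than $2^{2^{n-2}}$.
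\end{example}

\end{document}
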